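\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\wo}{\overline{w}_0}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title[Higher Teichm\"uller spaces with parabolic punctures]{Cluster Structures on Higher Teichm\"uller Spaces with Parabolic Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

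\begin{abstract}
Let $G$ be a simply connected simple group with adjoint group $G'$, and let $S$ be a marked surface. By work of Fock--Goncharov, Le and Goncharov--Shen, the moduli spaces $\A_{G,S}$ and $\X_{G',S}$ form a cluster ensemble. We extend this theorem, in all Lie types, to local systems which have a partial flag of arbitrary type at each puncture, with monodromy in the radical of its stabilizer. We assume that two marked points carry full flags, or one if the genus is positive. For every other topological type the statement fails for some group. The cluster structure is equivariant under the mapping class group. Except on the sphere with three punctures, we show that it computes the ring of regular functions on the $\X$-space. In type $G_2$, a single parabolic puncture rules out reddening sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply connected simple complex group $G$, its adjoint group $G'$, and a surface $S$ with punctures and marked boundary points. Fock and Goncharov \cite{FG1} defined two moduli spaces $\A_{G,S}$ and $\X_{G',S}$ of local systems with a full flag at every marked point, and proved in type $A$ that they form a cluster ensemble. Le proved this for the classical groups \cite{Le1} and then for $G_2$ \cite{Le2}, where he also gave a conjectural procedure for all groups. Goncharov and Shen \cite{GS} settled the general case, and Shen \cite{Sh} identified the ring of regular functions on the Poisson side.

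In all of this work, a generic point of $\X_{G',S}$ has regular monodromy at every puncture. To reach other conjugacy classes, one replaces the full flag at a puncture by a partial flag, and requires the monodromy to lie in the radical of the corresponding parabolic subgroup. In type $A$ this says that the monodromy is scalar on each graded piece of the flag. We call such a puncture \emph{parabolic}, and we call the other marked points \emph{full}. We denote the resulting spaces by $\A_{G,S,\bJ}$ and $\X_{G',S,\bJ}$, where $\bJ$ records the types of the flags. We say that $S$ is \emph{admissible} if it has at least two full points, or has positive genus and at least one full point.

\begin{theorem}\label{main}
Let $S$ be admissible, and let $G$ and $\bJ$ be arbitrary. Then $(\A_{G,S,\bJ},\X_{G',S,\bJ})$ carries a cluster ensemble structure. More precisely, there is a family of seeds with the following properties.
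\begin{enumerate}
\item The cluster variables of each seed identify an open subset of $\A_{G,S,\bJ}$ with a torus. These tori lie in one irreducible component, which is the whole space if $S$ has boundary.
\item The $\X$-coordinates of each seed identify a dense open subset of $\X_{G',S,\bJ}$ with a torus. The forgetful map $\A_{G,S,\bJ}\to\X_{G',S,\bJ}$ is the ensemble map.
\item Any two of the seeds are related by mutations, and the mapping classes preserving $\bJ$ permute the seeds. So they act by cluster transformations.
\end{enumerate}
\end{theorem}

With no parabolic punctures, this is the theorem of \cite{Le2} and \cite{GS}. We use that theorem for polygons. We also extend the result of \cite{Sh}. Let $\X^\times_{G',S,\bJ}$ be the open part where the two flags on each boundary interval are in generic position.

\begin{theorem}\label{ring}
Let $S$ be admissible and not a sphere with three punctures. A rational function is regular on $\X^\times_{G',S,\bJ}$ if and only if it is a Laurent polynomial in the $\X$-coordinates of every seed.
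\end{theorem}

There are two limits to the theory. First, for each topological type which is not admissible, Theorem~\ref{main} fails for suitable $G$ and $\bJ$ (Proposition~\ref{sharp}). We do not decide which individual pairs $(G,\bJ)$ have cluster structures on those surfaces. Second, with full flags the Donaldson--Thomas transformation is a cluster transformation, apart from a few special cases \cite{GS}. For $G_2$ with a parabolic puncture it never is (Theorem~\ref{G2}).

The closest earlier work is the following. In type $A$, Xie \cite{Xi} proposed quivers for non-full punctures. Mellit \cite{Me} found cell decompositions of character varieties with one regular puncture. Cluster structures on partial flag varieties go back to Geiss, Leclerc and Schr\"oer \cite{GLS1}. Ip \cite{Ip} doubled a truncation of the quiver of a triangle to construct parabolic representations of split real quantum groups, and suggested studying them through local systems with partial flags. Our quiver for a punctured bigon is a variant of his. Reducing a cluster variety by fixing monomials is an idea that appears in \cite{BGMS}.

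The proof has two steps. We first project flags to a Levi subgroup, and show that this embeds the cluster structure of the Levi subgroup in that of $G$. Around a parabolic puncture the projected flags close up into a polygon. The rotational symmetry of a triangle \emph{for the Levi subgroup} then lets us slide the puncture from one side of a triangle to another. In the second step we cut $S$ into triangles and once-punctured bigons, and connect any two such decompositions by local moves.

Section 2 defines the spaces and lists the results that we use. Section 3 constructs the cluster structure on the $\A$-space. Section 4 treats the $\X$-space and the necessity of the hypothesis on $S$. Section 5 contains the computation in type $G_2$.

\section{Background}

\subsection{Setup}

As in \cite{Le2}, let $B\supset U$ be the \emph{negative} Borel subgroup and its unipotent radical. Let $H$ be the Cartan subgroup, $\A=G/U$ and $\B=G/B$. A prime on a subgroup denotes its image in $G'$. The simple roots and fundamental weights are $\alpha_i,\omega_i$ for $i\in I$. We write $\overline w$ for the standard lift of $w\in W$ and put $s_G=\wo^{\,2}$. The generalized minors satisfy $\Delta_{u\omega_i,\omega_i}(g)=\Delta_{\omega_i,\omega_i}(\overline u^{\,-1}g)$.

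For $J\subsetneq I$, let $P=LN\supset B$ be the parabolic subgroup whose Levi factor $L$ has simple roots $J$. The group $M=[L,L]$ is simply connected. Let $w_J$ be its longest Weyl group element. Then $s_M=\overline w_J^{\,2}$ is central in $L$ and $s_M^2=1$. Put $K=I\setminus J$, and let $H_K\subset H$ be generated by the coroots indexed by $K$. The radical of $P'$ is $Z(L')N$.

Let $S$ be a compact connected oriented surface with finitely many marked points, at least one on each boundary component. Each interior marked point, or puncture, has a type $J\subsetneq I$. It is parabolic if $J\neq\emptyset$. From now on we assume that there is at least one parabolic puncture. In particular $G$ has rank at least two.

\subsection{Definition of the spaces}

Recall from \cite{FG1} that a twisted $G$-local system is a local system on the punctured tangent bundle with monodromy $s_G$ around the fibres. Boundary intervals and small loops around punctures are lifted to this bundle by their normal vectors.

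\begin{definition}
The stack $\X_{G',S,\bJ}$ parameterizes $G'$-local systems on the punctured surface with a flat section of the associated $\B$-bundle near each full point, and of the $G/P$-bundle near each parabolic puncture. In a frame where the latter section is the base point, the monodromy must lie in $Z(L')N$.

The stack $\A_{G,S,\bJ}$ parameterizes twisted $G$-local systems with a flat section of the $\A$-bundle near each full point, and of the $G/MN$-bundle near each parabolic puncture. In a frame where the latter section is the base point, the monodromy along the lifted loop must lie in $s_MN$.
\end{definition}

The factor $s_M$ is natural. For $P=G$, the condition would say that the twisted local system extends over the puncture. If $S$ has boundary, the loops around the punctures are part of a free basis of the fundamental group, so both stacks are smooth and irreducible.

\subsection{Cluster algebras}

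We use the conventions of \cite{FG2,Le2}. A seed has variables $x_k$ and an exchange matrix with $b_{kl}d_l=-b_{lk}d_k$. We keep the entries between frozen vertices, which may be half-integers. Put
$$\hat y_k=\prod_l x_l^{b_{kl}},\qquad \Omega=\sum_{k,l}b_{kl}d_l\; d\log x_k\wedge d\log x_l .$$
The $\hat y_k$ mutate like the $\X$-coordinates, and the ensemble map is $X_k\mapsto\hat y_k$. The form $\Omega$ is invariant under mutation. Together with the cluster it determines the matrix. \emph{Amalgamation} \cite{FG3} identifies frozen vertices, adds the matrix entries and multiplies the $\X$-coordinates. We need three general results.

\begin{enumerate}
\item[(C1)] \cite{FZ,GHKK} A variable obtained by a sequence of mutations equals $x^gF(\hat y)$ times a Laurent monomial in the frozen variables. The monomial $x^g$ in the mutable variables and the polynomial $F$ depend only on the sequence and the mutable part of the matrix, and $F$ has positive coefficients. The frozen monomial is the one that makes the result a polynomial in the frozen variables, divisible by none of them.
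\item[(C2)] \cite{CL} Two seeds of a cluster algebra are connected by mutations which never replace a variable common to both.
\item[(C3)] \cite[Lemma 3.8, Theorem 3.9]{GHK} Let $\UU(\Sigma)$ be the union of the $\X$-tori of a seed $\Sigma$ and of its neighbors. Outside codimension two, $\UU(\Sigma)$ depends only on the mutation class. Its regular functions are those that are Laurent in every seed.
\end{enumerate}

\subsection{Configurations of flags}

Let $\Conf_m\A=G\backslash\A^m$. The \emph{edge functions} of a pair of flags are defined by $a_i(U,g\wo U)=\Delta_{\omega_i,\omega_i}(g)$. The pair is generic when none of them vanishes. The pairs $(A,A')$ and $(A',s_GA)$ have the same set of edge functions.

The following facts hold for all simply connected semisimple groups. Facts (F1)--(F3) are due to Goncharov and Shen \cite{GS}, and we state them in the conventions of \cite{Le2}. Fact (F4) is in \cite{SW,IOS}.

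\begin{enumerate}
\item[(F1)] Let $\bi=(i_1,i_2,\dots)$ be a reduced word for $w_0$, and put $u_k=s_{i_1}\cdots s_{i_k}$. There is a seed $\Sigma(\bi)$ for triples $(A_0,A_1,A_2)$. Its variables are the $a_i(A_0,A_1)$ and $H^3$-homogeneous functions $f_\gamma$, for $\gamma=u_k\omega_i$ and $k\geq0$, with
$$f_\gamma(U,\wo U,g\wo U)=\Delta_{\gamma,\omega_i}(g).$$
The $f_{\omega_i}$ and $f_{w_0\omega_i}$ are the edge functions of $A_0A_2$ and $A_1A_2$. The edge functions are frozen, and half-arrows occur only within a side. Apart from arrows within the side $A_0A_1$, the quiver is a sum of one piece for each letter. The $k$-th piece involves only the $f_{u_{k-1}\omega_i}$, the $f_{u_k\omega_i}$ and, if $u_{k-1}\alpha_{i_k}$ is a simple root $\alpha_j$, the function $a_j(A_0,A_1)$.
\item[(F2)] Amalgamating these seeds over triangulations of an $m$-gon gives mutation equivalent seeds on $\Conf_m\A$. The twisted shift $(A_1,\dots,A_m)\mapsto(A_2,\dots,A_m,s_GA_1)$ permutes the seeds of this class. Transposing two flags of a triangle, reversing all arrows and changing the signs of suitable variables turns a seed into another seed, its \emph{mirror}.
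\item[(F3)] A \emph{pinning} of a generic pair of flags is a lift to $\A^2$ with all edge functions equal to $1$, up to the center of $G$. The pinnings form an $H'$-torsor. Put $X_k=\hat y_k$, computed with the pinning if $k$ lies on a side, and with arbitrary lifts of the other flags. For any seed, the $X_k$ identify the pinned polygons on which no variable vanishes with a torus. Changing the pinning of $(A_0,A_k)$ by $h$ multiplies the coordinate at $a_i(A_0,A_k)$ by $\alpha_i(h)^{\pm1}$, the sign depending only on the orientation, and fixes the coordinates off this side. Gluing polygons along pinnings multiplies coordinates, and gives open tori in $\X_{G',S}$.
\item[(F4)] The upper cluster algebra of the $m$-gon, with frozen variables inverted, is the ring of functions on the affine open subset of $\Conf_m\A$ where all sides are generic.
\end{enumerate}

By (F4), the locus where no variable of a seed vanishes is the torus of that seed. Mutable cluster variables are irreducible and pairwise non-associate in an upper cluster algebra, by the argument of \cite{GLS2}. Apply this to the $2m$-gon obtained by attaching a triangle to each side. It follows that \emph{every cluster variable of the $m$-gon, frozen or not, is irreducible in the factorial ring $\OO(\A^m)^G$, and no two are proportional.} In particular their zero sets are distinct irreducible divisors.

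\section{General groups}

\subsection{Projection to the Levi subgroup}

Fix $J$, and consider configurations $(A_0,\dots,A_m)$ with $A_0=U$. We call the $a_i(A_0,A_k)$ with $i\in K$ the \emph{spoke functions} of $A_k$. They are all nonzero exactly when $A_k$ lies in the open $P$-orbit $\A^\circ$. Define $\pi:\A^\circ\to\A_M=M/U_M$ by
$$\pi(nqh\,\wo U)=q\,\overline w_JU_M,\qquad n\in N,\quad q\in M,\quad h\in H_K.$$
The spoke functions of this flag are the $h^{\omega_i}$, and $\A^\circ\cong N\times\A_M\times H_K$. The map $\pi$ is $M$-equivariant. The group $N$ acts simply transitively on the flags with given projection and given spoke functions.

Let $f$ be a nonzero regular function on $\Conf_{m+1}\A_M$. Then $f(U_M,\pi A_1,\dots,\pi A_m)$ is $U$-invariant, so it is a rational function on $\Conf_{m+1}\A$. There is a unique Laurent monomial in the spoke functions whose product with it is regular and divisible by no spoke function. We call this product the \emph{lift} of $f$. A lift does not change when $N$ acts on just one of the flags.

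A reduced word for $w_0$ is \emph{adapted} if it begins with a reduced word for $w_J$.

\begin{prop}\label{levi}
Put the seed $\Sigma(\bi)$, with $\bi$ adapted, on each triangle $(A_0,A_k,A_{k+1})$. The resulting seed of $\Conf_{m+1}\A$ contains the spoke functions, and the lifts of the variables of the corresponding seed of $\Conf_{m+1}\A_M$. Every sequence of mutations of the second seed can be performed on the first, and the new variables for $G$ are the lifts of the new variables for $M$.
\end{prop}

\begin{proof}
For $j\in J$ and $\gamma\in W_J\omega_j$ we have $\Delta_{\gamma,\omega_j}(nqh)=\Delta_{\gamma,\omega_j}(q)$. So $a_j(A_0,A_k)$ is the lift of the edge function for $M$. Also, $f_\gamma$ agrees with $f^M_\gamma\circ\pi$ when $A_1=\wo U$. Both are homogeneous in $A_1$, so their ratio is a Laurent monomial in the $a_i(A_0,A_1)$, $i\in I$. Neither vanishes along $a_j(A_0,A_1)=0$ for $j\in J$, so only spoke functions occur. Hence $f_\gamma$ is the lift of $f_\gamma^M$. Every simple root occurs in $\omega_j-w_0\omega_j$, so $\gamma\neq w_0\omega_j$. Thus mutable variables lift to mutable variables.

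We continue by induction on the number of mutations. Let $k$ be mutable for $M$. The irreducible divisor $x_k=0$ meets the adjacent torus in the hypersurface $\hat y_k=-1$. Hence the exponent vector of $\hat y_k$ is primitive. The same holds for $\hat y^M_k$. Now $\hat y_k^M\circ\pi$ is a primitive Laurent monomial in the variables for $G$ other than $x_k$, and it equals $-1$ on that hypersurface. Therefore
$$\hat y^M_k\circ\pi=\hat y_k^{\pm1}.$$
So the two exchange binomials agree up to a monomial in the spoke functions, and so do the two new variables. The new variable for $G$ is irreducible and is not a spoke function. It is therefore the lift.
\end{proof}

This is a quasi-homomorphism in the sense of Fraser \cite{Fr}. Next we remove the part of a seed that belongs to $M$.

\begin{definition}
A seed for $(A_0,\dots,A_m)$ is \emph{split} if it contains the lifts of the variables of a seed for the triangle $(U_M,\pi A_1,\pi A_m)$. We divide its vertices into three sets.
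\begin{itemize}
\item $\sC$ consists of the spoke functions of $A_1$ and $A_m$, and the lifts of the edge functions of $(\pi A_1,\pi A_m)$.
\item $\sL$ consists of the other $\ell(w_J)+|J|$ lifts.
\item $\sF$ consists of all remaining vertices.
\end{itemize}
The \emph{truncation} is obtained by deleting $\sL$, freezing $\sC$ and ignoring the arrows within $\sC$.
\end{definition}

\begin{lemma}\label{split}
A split seed has no arrows between $\sL$ and $\sF$. The variables in $\sC\cup\sF$ depend on $A_0$ only through its image $D\in G/MN$. Any two truncations are related by mutations.
\end{lemma}

\begin{proof}
First take $m=2$ and the seed $\Sigma(\bi)$ with $\bi$ adapted. Then $\sC\cup\sF$ consists of the spoke functions of $A_1$ and the $f_{u_k\omega_i}$ with $k\geq\ell(w_J)$. The roots $u_{k-1}\alpha_{i_k}$ with $k\leq\ell(w_J)$ are exactly the positive roots of $M$. By (F1), the first $\ell(w_J)$ pieces of the quiver involve only $\sL\cup\sC$, and the others involve only $\sC\cup\sF$.

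Let $\gamma=u_k\omega_i$ with $k\geq\ell(w_J)$. The zero set of $f_\gamma(U,\cdot,\cdot)$ is the closure of $B\cdot Z$, where $Z=\{\wo U\}\times\{\Delta_{\gamma,\omega_i}=0\}$. Since $u_k^{-1}$ makes the positive roots of $M$ negative, $Z$ is stable under the positive unipotent subgroup $U^+_M$. As $BU_M^+$ is dense in $P$, the zero set is $P$-stable. Hence $f_\gamma(U,\cdot,\cdot)$ is invariant under $[P,P]=MN$, as claimed.

For general $m$, put $\Sigma(\bi)$ on $(A_0,A_1,A_m)$ and any seed on the rest of the polygon. This gives a split seed with the first two properties. Let $\Sigma'$ be any split seed. By Proposition~\ref{levi}, mutations in $\sL$ make our seed contain the lifts that split $\Sigma'$. They change neither the two properties nor the truncation. By (C2) we then reach $\Sigma'$ by mutations in $\sF$. These preserve the two properties and are mutations of the truncation.
\end{proof}

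\subsection{The cluster structure on a punctured bigon}

Consider a disc with $m$ boundary points and one puncture of type $J$. Transporting the flags around the puncture, we describe a point of its $\A$-space by $D\in G/MN$, the monodromy $g$, and flags $A_1,A_2,\dots$ with
$$A_{k+m}=gA_k.$$
Choose an auxiliary flag $A_0$ over $D$. When $A_0=U$ we have $g\in s_MN$, so
\begin{equation}\label{close}
\pi A_{k+m}=s_M\,\pi A_k .
\end{equation}
Thus the projected flags form a twisted $m$-gon for $M$. In a lift we may replace $A_{k+m}$ by $s_MA_k$. The substitution $A_k\mapsto s_MA_k$ is an automorphism of $\A$ that preserves the spoke functions, so it commutes with taking lifts.

Now let $m=2$. Put $\Sigma(\bi)$, with $\bi$ adapted, on $(A_0,A_1,A_2)$. On $(A_0,A_2,A_3)$ put the mirror seed, whose variables are $x^\dagger(A_0,A_2,A_3)=\pm x(A_0,A_3,A_2)$. It is split. Indeed, the lifts of the mirror seed for $M$ are cluster variables by Proposition~\ref{levi}. They are proportional to the corresponding $x^\dagger$, and hence equal to them.

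\begin{lemma}\label{bigon}
\begin{enumerate}
\item For $x\in\sL\cup\sC$ we have $x^\dagger(A_0,A_2,A_3)=\pm x(A_0,A_1,A_2)$. The sign is $+$ for $x\in\sC$.
\item Two triples $(D,A_1,A_2)$ and $(D',A_2',A_3')$ with the same nonzero values on $\sC$ glue to a unique point of the $\A$-space of the bigon.
\item The functions $\sF\cup\sC\cup\sF^\dagger$ identify the locus where they are nonzero with a torus.
\end{enumerate}
\end{lemma}

\begin{proof}
The central element $s_M$ multiplies a homogeneous function on $\A_M$ by a sign. The pair $(\pi A_2,s_M\pi A_1)$ has the same edge functions as $(\pi A_1,\pi A_2)$. So (1) follows from \eqref{close}.

For (2), move $D$ and $D'$ to the base point. A unique element of $M$ takes $(\pi A_2',\pi A_3')$ to $(\pi A_2,s_M\pi A_1)$. A unique element of $N$ then takes $A_2'$ to $A_2$. Finally, a unique $g\in s_MN$ takes $A_1$ to $A_3'$.

The triples $(D,A_1,A_2)$ on which $\sC\cup\sF$ is nonzero form an irreducible variety of dimension $\dim\Conf_3\A-\dim\A_M=|\sC\cup\sF|$. Its map to the torus with coordinates $\sC\cup\sF$ has a section, given by setting the variables in $\sL$ equal to $1$. A section is a closed immersion, so the map is an isomorphism. The same holds for the mirror. Now (3) follows from (2).
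\end{proof}

The \emph{seed of the bigon} is the amalgamation of the two truncations along $\sC$, with $\sC$ unfrozen and no arrows within $\sC$. Its frozen variables are the edge functions of the two sides. Write $\Omega_{abc}$ for the form of the triangle $(A_a,A_b,A_c)$. By Lemma~\ref{bigon}(1), the terms within $\sL\cup\sC$ cancel against their mirrors. By Lemma~\ref{split}, the form of the bigon is therefore
\begin{equation}\label{form}
\Omega=\Omega_{012}+\Omega_{023}.
\end{equation}

\subsection{Moving a puncture}

\begin{definition}
A \emph{tiling} of $S$ is a decomposition, by arcs between full points, into triangles and bigons. Each bigon contains exactly one marked point in its interior, a parabolic puncture. The triangles contain none, and no triangle is glued to itself. The two \emph{spokes} of a bigon join its puncture to its corners. Adding all spokes gives an ideal triangulation of $S$, the \emph{refinement}.
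\end{definition}

Choose a seed on each tile of a tiling $\tau$, amalgamate, and unfreeze the glued vertices. We call the result $\Sigma_\tau$. Two tiles can be glued along a generic side exactly when their edge functions agree, and the gluing is then unique. So by Lemma~\ref{bigon}, the variables of $\Sigma_\tau$ identify an open subset of $\A_{G,S,\bJ}$ with a torus.

We use three moves, each taking place in a disc made of two tiles. A \emph{flip} changes the diagonal of a quadrilateral. A \emph{slide} moves a bigon from one side of a triangle to another. A \emph{swap} applies a half twist to the punctures of two adjacent bigons.

\begin{center}
\begin{tikzpicture}
\begin{scope}
\draw (210:1.2) node[left]{$A_1$} -- (330:1.2) node[right]{$A_2$} -- (90:1.2) node[above]{$A_3$} -- cycle;
\draw (210:1.2) .. controls (330:0.7) .. (90:1.2);
\draw[dotted] (210:1.2) -- (0,0) -- (90:1.2);
\fill (0,0) circle (1.5pt);
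\node at (0,-1) {$\tau_1$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw (210:1.2) node[left]{$A_1$} -- (330:1.2) node[right]{$A_2$} -- (90:1.2) node[above]{$A_3$} -- cycle;
\draw (210:1.2) .. controls (90:0.7) .. (330:1.2);
\draw[dotted] (210:1.2) -- (0,0) -- (330:1.2);
\fill (0,0) circle (1.5pt);
\node at (0,-1) {$\tau_2$};
\end{scope}
\end{tikzpicture}

Figure 1. A slide. The spokes are dotted.
\end{center}

\begin{prop}\label{moves}
Any two seeds of a once-punctured bigon are related by mutations. So are the seeds of a disc before and after a flip, a slide or a swap.
\end{prop}

\begin{proof}
For the bigon, Lemma~\ref{split} applied to each half relates the clusters. Then \eqref{form} shows that the matrices agree. Flips are covered by (F2).

For a slide, take $m=3$. The tiling $\tau_1$ has the triangle $(A_1,A_2,A_3)$ and the bigon with halves $(A_0,A_1,A_3)$ and $(A_0,A_3,A_4)$. The tilings $\tau_2,\tau_3$ are obtained by shifting the positive indices. The part of $\Sigma_{\tau_1}$ in the quadrilateral $(A_0,A_1,A_2,A_3)$ is the truncation of a split seed.

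We construct a second split seed of this quadrilateral. Start with $\Sigma(\bi)$ on $(A_0,A_1,A_2)$ and $(A_0,A_2,A_3)$, and use Proposition~\ref{levi} to flip the diagonal for $M$ only. Now apply Lemma~\ref{split} to the quadrilateral and to $(A_0,A_3,A_4)$. We find that $\Sigma_{\tau_1}$ mutates to a seed $\Sigma_*$ whose variables are
\begin{itemize}
\item the variables $\sC\cup\sF$ of $\Sigma(\bi)$ on $(A_0,A_k,A_{k+1})$, for $k=1,2,3$;
\item the lifts of the mutable variables of a seed for $(\pi A_1,\pi A_2,\pi A_3)$, which we may choose freely.
\end{itemize}
The first set is invariant under the shift of indices, because $g$ fixes $D$. By \eqref{close}, the shift acts on the projected triangle as the twisted shift for $M$. By (F2) it permutes the choices for the second set. So $\Sigma_{\tau_2}$ and $\Sigma_{\tau_3}$ mutate to the same cluster. The matrices also agree, since the form
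$$\Omega_{123}+\Omega_{013}+\Omega_{034}=\Omega_{012}+\Omega_{023}+\Omega_{034}$$
is invariant under the shift. Here we use that $gA_0=s_MA_0$, which changes variables only by signs.

For a swap, attach a triangle to one side of the twice-punctured bigon. Slide the two bigons to the two free sides of the triangle, one to each, and slide them back in the order in which they left. The result is a half twist. The first and last seeds can be taken to agree on the triangle. By (C2) they are related by mutations inside the twice-punctured bigon, so the triangle can be removed.
\end{proof}

These four slides are analogous to the four flips that give the $R$-matrix in \cite{SS}.

\subsection{The cluster structure for general surfaces}

\begin{lemma}\label{connected}
An admissible surface has a tiling, and any two tilings are connected by moves.
\end{lemma}

\begin{proof}
Let $\overline S$ be $S$ with the parabolic punctures forgotten. If $\overline S$ is an unpunctured bigon or a twice-punctured sphere, a tiling is a chain or a cycle of bigons. The braid group of the disc or annulus acts transitively on the tilings. It is generated by half twists of adjacent punctures and, for the annulus, a rotation that fixes the tiling. So swaps suffice.

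Otherwise, collapsing the bigons gives an ideal triangulation of $\overline S$ with a stack of bigons, possibly empty, on each edge. The only condition is that the inner edge of a self-folded triangle has a nonempty stack. A once-punctured monogon has just one triangulation. Suppose that $\overline S$ is not of this kind. We can remove a self-folded triangle by sliding the bigons on its outer edge to its inner edge and flipping the outer edge. Triangulations without self-folded triangles exist, and they are connected by flips through such triangulations (\cite[(6.4)]{LF}; see also \cite{Be}). Each of these flips can be made after sliding the bigons off the edge concerned.

So it is enough to connect two tilings with the same collapsed triangulation and with all bigons on the same edge. They differ by an element of the braid group of the surface \cite{Bi}. The dual graph of the triangulation is a spine of $\overline S$. Hence this group is generated by half twists within the stack, and by pushing one puncture around loops in the dual graph. These generators are realized by swaps and slides.
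\end{proof}

Two sides of the disc in which a move takes place may be glued to each other in $S$. Arrows can then cancel, and amalgamation need not commute with mutation. The next two lemmas deal with this.

\begin{lemma}\label{glue}
Let a sequence of mutations $\mu$ take $\Sigma$ to $\Sigma'$. Adjoin another seed and identify some frozen vertices in pairs. Suppose that whenever two variables $z,z'$ of $\Sigma$ are identified, no mutable variable of $\Sigma'$, expanded in $\Sigma$, vanishes identically at $z=z'=0$. Then $\mu$ takes the amalgamation of $\Sigma$ to that of $\Sigma'$, for both the cluster variables and the $\X$-coordinates.
\end{lemma}

\begin{proof}
Apply (C1) before and after the identification, treating only the mutable vertices of $\Sigma$ as mutable. The identification commutes with forming $x^gF(\hat y)$. By the hypothesis and the positivity of $F$, it creates no new frozen factor. So the variables correspond. Both operations preserve $\Omega$, so the matrices correspond as well.

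Now attach a principal coefficient to every vertex before identifying. The same argument applies. The $\hat y_k$ are then algebraically independent, mutate like the $X_k$, and multiply under the identification. This proves the claim for the $\X$-coordinates.
\end{proof}

The \emph{defect} of a pair of flags in relative position $w$ is $\ell(w_0)-\ell(w)$. Stratify the $\X$-space of a tile by the relative positions along its sides. The \emph{excess} of a stratum is its codimension minus half the sum of the defects.

\begin{lemma}\label{excess}
The open stratum has excess $0$. A stratum with one side of defect $1$ and all other sides generic is irreducible and has excess $1/2$. Every other stratum has excess at least $1$. The same holds if the monodromy is required to lie in $s_MN$.
\end{lemma}

\begin{proof}
Order the defects so that $c_1\geq c_2\geq\cdots$. In a triangle, prescribing two sides gives an irreducible locus of codimension $c_1+c_2$. So the excess is at least $(c_1+c_2-c_3)/2$, and only the defects $(1,1,1)$ need attention. The generic position along the third side is the Demazure product of the other two. An element of length $\ell(w_0)-1$ involves every simple reflection, so this product is $w_0$. Hence that stratum has codimension at least $3$.

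In a bigon the sides are $(B_2,B_1)$ and $(B_2,gB_1)$. The pairs consisting of a partial flag and an allowed monodromy $g$ form an irreducible family, stable under conjugation and inversion. Let $\delta$ be the generic position of $(B_1,gB_1)$. Then $\delta=\delta^{-1}$. It involves every simple reflection, because the elements $g$ generate $G'$. So $\delta\geq st$ for all distinct simple reflections $s,t$.

Prescribing the first position $w$ gives an irreducible locus of codimension $c_1$. On it, the generic second position is the Demazure product of $w$ and $\delta$, which has defect at most $\max(c_1-2,0)$. This settles the dense stratum of the locus. The other strata have codimension at least $c_1+1$, and so excess at least $1$.
\end{proof}

The stack $\X_{G',S,\bJ}$ is the fibre product of the smooth stacks of the tiles over copies of $G'\backslash\B^2$. So each component has at least the expected dimension. The stratum with prescribed positions along all edges falls short of that dimension by
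\begin{equation}\label{codim}
\sum_{\text{tiles}}\text{excess}+\frac12\sum_{\text{boundary edges}}\text{defect}.
\end{equation}
The open stratum is a torus torsor over a product of irreducible stacks. Hence \emph{$\X_{G',S,\bJ}$ is irreducible and is a local complete intersection.}

\begin{prop}\label{global}
If $S$ is admissible, any two seeds $\Sigma_\tau$ are related by mutations.
\end{prop}

\begin{proof}
By Proposition~\ref{moves} and Lemma~\ref{connected}, we only need the hypothesis of Lemma~\ref{glue} for each move and for each change of seed on a tile. If a bigon is glued to itself, each variable is expanded within one half, which contains only one of $z,z'$. So (C1) gives the hypothesis.

Consider a move in a disc $\Pi$. No triangle is glued to itself, so $z$ and $z'$ lie on different tiles, both before and after the move. Let $Z$ be the locus $z=z'=0$ in the $\A$-space of $\Pi$. Its components have codimension at most $2$. By Lemma~\ref{excess} and \eqref{codim}, it has one irreducible stratum of codimension $2$, and all other strata are smaller. So $Z$ is irreducible.

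For either tiling, $Z$ contains a point where no other variable of the seed vanishes. To construct it, take generic points of the divisors $z=0$ and $z'=0$ in the two triangles of the refinement that contain these sides. Complete each half of a bigon by Lemma~\ref{bigon}(2), rescale the decorations, and glue the two tiles. So at a generic point of $Z$ no mutable variable of either seed vanishes. Evaluating the Laurent expansions at this point gives the hypothesis.
\end{proof}

Mutations preserve positivity, so the tori of all the $\Sigma_\tau$ have points in common. They therefore lie in one irreducible component. This proves part (1) of Theorem~\ref{main}.

\section{The space $\X_{G',S,\bJ}$}

\subsection{The coordinates}

Let $\PP$ be the stack $\X^\times_{G',S,\bJ}$ with a pinning added on every boundary interval. Let $\PP_0\subset\PP$ be the locus where the monodromy at each parabolic puncture lies in the image of $s_MN$. On $\PP_0$ we can evaluate $\hat y_k$ as in (F3), by lifting the flags of the tiles that contain $k$.

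Suppose that the partial flag and the full flag at the ends of a spoke are in generic position. Their common stabilizer is a Borel subgroup of a unique Levi factor $L'$. We can \emph{shear} by $t\in Z(L')$, that is, cut along the spoke and reglue by $t$. This multiplies the monodromy by $t$. Let $V_\tau\subset\PP$ be the open set where no variable of $\Sigma_\tau$ vanishes. This condition makes sense because the variables are homogeneous on the triangles of the refinement. If we choose one spoke at each parabolic puncture, every point of $V_\tau$ is obtained from $\PP_0$ by shearing along these spokes.

\begin{prop}\label{X}
There are functions $X_k$, indexed by the vertices of $\Sigma_\tau$, which identify $V_\tau$ with a torus. They multiply when tiles are glued along pinnings, and they have the following properties.
\begin{enumerate}
\item On $\PP_0$ we have $X_k=\hat y_k$.
\item Shearing by $t$ along any spoke multiplies the coordinate at its spoke function $a_i$ by $\alpha_i(t)^{\pm1}$, and fixes the coordinates off the spoke.
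\end{enumerate}
\end{prop}

\begin{proof}
Let $Y\to\PP$ be the bundle of refinements of the partial flags to full flags. It has relative dimension $\sum\ell(w_J)$, the sum being over the parabolic punctures. It is a closed substack of the space in which all punctures are full, locally cut out by
$$\sum\dim B'/Z(L')N=\sum|\sL|$$
equations. By (F3), the seeds on the triangles of the refinement give an open torus $T$ in that space. The image of $Y\cap T$ is $V_\tau$, since the variables in $\sL$ are nonzero for a generic refinement of the flag. It is nonempty by Lemma~\ref{bigon}.

Let $k$ be a vertex of $\Sigma_\tau$ or of one of the sets $\sL$. If $k\in\sL\cup\sC$ does not lie on a spoke, let $Z_k$ be the product of the coordinates of $T$ at $k$ and at its mirror. Otherwise let $Z_k$ be the coordinate at $k$. Over $\PP_0$, the contributions of the arrows within $\sL\cup\sC$ cancel up to sign, by Lemma~\ref{bigon}(1). So Lemma~\ref{split} gives
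$$Z_k=\pm1\quad(k\in\sL),\qquad Z_k=\pm\hat y_k\quad(k\in\sC),\qquad Z_k=\hat y_k\quad\text{otherwise},$$
with constant signs. For $k\notin\sL$ put $X_k=\pm Z_k$, with the sign that gives (1). Property (2) and the gluing rule follow from (F3). By (1) and (2), the $X_k$ do not depend on the refinement of the flags, so they descend to $V_\tau$.

Since $\alpha_j(t)=1$ for $j\in J$, the equations $Z_k=\pm1$ for $k\in\sL$ hold on all of $Y\cap T$. They define a translate of a subtorus of codimension $\sum|\sL|$. By the count of equations above, this translate equals $Y\cap T$. The $Z_k$ involve disjoint sets of coordinates, so the map $(X_k)$ from $V_\tau$ to the torus has a section. For each bigon, $T$ has $|\sL|+\ell(w_J)$ more coordinates than $\Sigma_\tau$ has vertices. So the dimensions agree.

It remains to see that the irreducible stack $V_\tau$ is a variety. For a triangle or a half of a bigon, the nonvanishing locus is the quotient of a torus by rescalings of the decorations. Its generic stabilizer is trivial, because $H'$ acts faithfully on $G/P$. So it is a torus. The locus for a bigon is open in a $Z(L')N$-bundle over the locus for one half. Finally, $V_\tau$ is a torus torsor over the product of the loci for the tiles.
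\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Forgetting the pinnings removes the frozen coordinates. So Proposition~\ref{X} and the irreducibility of $\X_{G',S,\bJ}$ give part (2).

Consider a move or a change of seed in a disc. Every parabolic puncture of the disc has a spoke common to the two tilings. For a slide this is visible in Figure 1. For a swap, one puncture keeps its spoke to one corner, and the other keeps its spoke to the other corner. By (C2) we may assume that the mutations avoid the functions on these spokes.

Mutate the coordinates of the first tiling. The results satisfy property (1) for the second seed, and property (2) for the common spokes. These conditions determine them, so they are the coordinates of the second tiling. Lemma~\ref{glue} transfers this to $S$; its hypothesis was checked in Proposition~\ref{global}. A mapping class that preserves $\bJ$ permutes the tilings and their seeds. This proves part (3).
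\end{proof}

\begin{rmk}
A Dynkin automorphism $\sigma$ takes adapted words to adapted words. So it identifies the cluster structures for $\bJ$ and $\sigma\bJ$. This extends the result of \cite[Section 4]{Le2}.
\end{rmk}

\subsection{Regular functions}

We use a covering argument in codimension two, as in \cite{BFZ,Sh}. The new difficulty comes from the vertices in $\sC$, and the seed $\Sigma_*$ resolves it.

\begin{proof}[Proof of Theorem~\ref{ring}]
We prove the statement for $\PP$. The theorem follows by taking invariants under changes of pinning. The Laurent ring of a seed mutated at $k$ is spanned by the functions $X^v(1+X_k)^{-\sum_l v_lb_{lk}}$. So this ring is compatible with amalgamation away from $k$, even when arrows cancel.

\emph{Step 1.} Group the triangles of the refinement into polygons. Call a seed $\Sigma$ \emph{visible} if it is obtained from $\Sigma_\tau$ by mutations inside these polygons, none of them in a set $\sC$. Let $V_\Sigma\subset\PP$ be the locus where the resulting variables of the polygons, other than those in $\sL$, are nonzero.

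By (F3), the same mutations turn $T$ into another open torus $T_1$. By Lemma~\ref{split} they do not change the coordinates in $\sL$. Since $Y$ is irreducible, $Y\cap T_1$ is again given by $Z_k=\pm1$ for $k\in\sL$. It is therefore the product of the $\X$-torus of $\Sigma$ with another torus. It maps smoothly onto $V_\Sigma$. Hence $\OO(V_\Sigma)$ is the Laurent ring of $\Sigma$. If $\PP$ is a variety, $V_\Sigma$ is the $\X$-torus itself, as in Proposition~\ref{X}.

\emph{Step 2.} We claim that the pinned space of a tile agrees, outside codimension two, with the space $\UU$ of its seed. For a triangle this follows from (F3), since the cluster variables have distinct irreducible zero sets.

For a bigon, consider first the once-punctured triangle, whose pinned space $\PP$ is a smooth variety. Each mutable vertex of $\Sigma_*$ lies outside the set $\sC$ of at least one of $\tau_1,\tau_2,\tau_3$. So $\Sigma_*$ and all its neighbors are visible. Any two variables of $\Sigma_*$, and any variable together with its mutation, are cluster variables of one quadrilateral $(A_0,A_k,A_{k+1},A_{k+2})$. The map that forgets $g$ is smooth, so their common zero set has codimension at least two. Thus $\PP$ agrees with $\UU(\Sigma_*)$ outside codimension two. By (C3) it also agrees with $\UU(\Sigma_{\tau_1})$.

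Let $k$ be a mutable vertex in the triangular tile of $\tau_1$, including its inner side. By Step 1, the divisor added by mutation at $k$ is $x_k=0$. Remove all these divisors from both spaces. Pin the inner side so that the coordinates of the triangle along it equal $1$. What remains of $\PP$ is the pinned bigon times a torus. What remains of $\UU(\Sigma_{\tau_1})$ is the space $\UU$ of the bigon times the same torus. This proves the claim.

\emph{Step 3.} Return to $S$. The product of the pinned tiles is a torus torsor over the open set $\PP^\tau$ where all edges of $\tau$ are generic. By Step 2, a function is regular on $\PP^\tau$ exactly when it is Laurent in $\Sigma_\tau$ and in its mutations at the vertices inside the tiles.

Since $S$ is not a sphere with three punctures, no tile is glued to itself. By Lemma~\ref{excess} and \eqref{codim}, a stratum of codimension one has one edge of defect $1$ and all other edges generic. Such a stratum is irreducible. The stack $\PP$ is smooth along it, because a tile maps smoothly to the stack of any one side. As $\PP$ is a local complete intersection, it is normal.

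On this stratum exactly one edge function $x_k$ of that edge vanishes. Take a generic point of $x_k=0$ in the quadrilateral of the refinement around the edge, and complete it using Lemma~\ref{bigon}(2). This shows that the stratum meets $V_{\mu_k\Sigma_\tau}$. So $\PP^\tau$ and these open sets cover $\PP$ outside codimension two. By Step 1, a function is regular on $\PP$ exactly when it is Laurent in $\Sigma_\tau$ and all its neighbors. Now apply (C3).
\end{proof}

\subsection{The hypothesis on $S$}

\begin{prop}\label{sharp}
Fix a marked surface $S$ and a nonempty set of punctures which are to be parabolic. If $S$ is not admissible, there are $G$ and $\bJ$ for which $\X_{G',S,\bJ}$ has no dense open torus.
\end{prop}

\begin{proof}
Suppose that the genus is positive, so that there are no full points. Take $G'=PGL_4$, with a plane as the partial flag at each puncture. Lift the monodromies to $GL_4$, so that $\prod[E_i,F_i]\prod g_p$ is a scalar $c$. Let $g_p$ act by $\lambda_p$ on its plane and by $\mu_p$ on the quotient. The number $\zeta=c^{-2}\prod\lambda_p\mu_p$ does not depend on the lifts, and taking determinants gives $\zeta^2=1$. The trivial local system has $\zeta=1$. If $[E_1,F_1]=\sqrt{-1}$ and all other monodromies are trivial, then $\zeta=-1$. So the stack is disconnected.

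Suppose that the genus is zero, so that there is at most one full flag $F_\bullet$. If there is none, choose one arbitrarily. Let there be $n$ parabolic punctures. Take $G'=PGL_{2n+2}$, with a line $\langle v_p\rangle$ at each of them. The monodromy group is generated by elements $1+v_p\otimes\phi_p$. Choose a nonzero $v\in F_{n+1}$ killed by all $\phi_p$, and a nonzero $\phi$ that kills $F_{n+1}$ and all $v_p$. The elements $1+t\,v\otimes\phi$ preserve all the data. So every point has an infinite automorphism group, and no open substack is a torus.
\end{proof}

\section{$G$ has type $G_2$}

The Donaldson--Thomas transformation is a cluster transformation when the quiver has a reddening sequence. Goncharov and Shen \cite{GS} use this property to construct canonical bases. It can fail in the parabolic setting.

\begin{theorem}\label{G2}
Let $G$ have type $G_2$, and let $S$ be admissible with at least one parabolic puncture. Then the seeds of Theorem~\ref{main} have no reddening sequence.
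\end{theorem}

\begin{proof}
The existence of a reddening sequence is invariant under mutation and passes to full subquivers, and the Markov quiver has none \cite{Mu}. (See \cite[Section 4]{CL} for the skew-symmetrizable form of the scattering diagram argument.) So it is enough to obtain the Markov quiver from the quiver of a bigon by mutating and deleting vertices.

Let $J$ consist of the short simple root. The quiver of the adapted word is Figure 12 of \cite{Le2}, whose first flag is our $A_0$. In the notation of that figure,
$$\sL=\{x_{a0},x_a\},\qquad \sC=\{x_{a1},x_{b0},x_b\}.$$
Number the mutable vertices of the bigon as follows:
$$\begin{array}{ccc|cccccc}
1&2&3&4&5&6&7&8&9\\ \hline
x_{a1}&x_{a2}&x_{a2}^\dagger&x_{b1}&x_{b2}&x_{b1}^\dagger&x_{b2}^\dagger&x_{b0}&x_b
\end{array}$$
The vertices $1,2,3$ are short and the others are long. Under mutation at $k$, a path $i\to k\to j$ creates three arrows $i\to j$ if $i$ and $j$ have the same length and $k$ has the other length. Otherwise it creates one arrow.

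In the table, $ij$ denotes an arrow $i\to j$ and $ij^2$ a double arrow. A star means that the vertex is deleted after it is mutated. Each row shows the quiver after the listed mutations are applied, from left to right, to the previous row.
$$\begin{array}{l|l}
\text{mutations}&\text{arrows}\\ \hline
\text{none}&21,\ 14,\ 42,\ 25,\ 54,\ 48,\ 59,\ 13,\ 61,\ 36,\ 73,\ 67,\ 86,\ 97\\
8,\,2,\,1,\,3^*&21,\ 71,\ 16,\ 62,\ 24,\ 52,\ 45^2,\ 46,\ 84,\ 68,\ 59,\ 67,\ 97\\
4,\,6,\,7^*&21,\ 61,\ 14,\ 42,\ 25,\ 54^2,\ 85^2,\ 48,\ 46,\ 59,\ 96\\
2,\,1^*,\,4,\,2^*&48^2,\ 85^2,\ 54,\ 59,\ 96,\ 64\\
9^*,\,6^*&48^2,\ 85^2,\ 54^2
\end{array}$$
The last row is the Markov quiver. If $J$ consists of the long root, the quiver is the same with the two lengths interchanged, and the computation is unchanged.
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[Be]{Be} R. Benedetti, \emph{On ideal triangulations of surfaces up to branched transit equivalences}, arXiv:1903.12596.

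\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[BGMS]{BGMS} M. Bershtein, P. Gavrylenko, A. Marshakov, M. Semenyakin, \emph{Cluster reductions, mutations, and $q$-Painlev\'e equations}, preprint, 2024.

\bibitem[Bi]{Bi} J. Birman, \emph{Braids, links, and mapping class groups}, Princeton University Press, 1974.

\bibitem[CL]{CL} P. Cao, F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020); arXiv:1803.05281.

\bibitem[FG1]{FG1} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FG2]{FG2} V. Fock, A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[FG3]{FG3} V. Fock, A. Goncharov, \emph{Cluster $\X$-varieties, amalgamation, and Poisson--Lie groups}, Progr. Math. 253 (2006).

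\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).

\bibitem[Fr]{Fr} C. Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. Appl. Math. 81 (2016).

\bibitem[GLS1]{GLS1} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier 58 (2008).

\bibitem[GLS2]{GLS2} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).

\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Ip]{Ip} I. Ip, \emph{Parabolic positive representations of $\mathcal U_q(\mathfrak g_{\mathbb R})$}, arXiv:2008.08589.

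\bibitem[IOS]{IOS} T. Ishibashi, H. Oya, L. Shen, \emph{$\mathcal A=\mathcal U$ for cluster algebras from moduli spaces of $G$-local systems}, Adv. Math. 431 (2023); arXiv:2202.03168.

\bibitem[LF]{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part II: arc representations}, arXiv:0909.4100.

\bibitem[Le1]{Le1} I. Le, \emph{Cluster structures on higher Teichm\"uller spaces for classical groups}, arXiv:1603.03523.

\bibitem[Le2]{Le2} I. Le, \emph{An approach to cluster structures on moduli of local systems for general groups}, arXiv:1606.00961.

\bibitem[Me]{Me} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[Mu]{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem[SS]{SS} G. Schrader, A. Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).

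\bibitem[Sh]{Sh} L. Shen, \emph{Duals of semisimple Poisson--Lie groups and cluster theory of moduli spaces of $G$-local systems}, arXiv:2003.07901.

\bibitem[SW]{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).

\bibitem[Xi]{Xi} D. Xie, \emph{Network, cluster coordinates and $N=2$ theory I}, arXiv:1203.4573.

\end{thebibliography}

\end{document}
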